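# The eight-times shortened Hamming code is never optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Best and Brouwer proved in 1977 that the binary Hamming code of length $2^m-1$ remains optimal after three shortenings. We prove that it never remains optimal after eight. The best previous bounds on the number of shortenings that preserve optimality grew exponentially in $m$. For every $m\ge5$ we construct a code of length $n=2^m-8$ and minimum distance $4$ with $2^{n-m-1}+2^{3n/8}$ words. Consequently, nonlinear single-error-correcting codes beat all linear ones at every length, except for at most eight lengths just below each power of two.

## 1. Introduction

Let $A(n,d)$ be the largest size of a binary code of length $n$ and minimum distance at least $d$. Recall that $A(n,3)=A(n+1,4)$ and $A(n-1,d)\ge A(n,d)/2$.

Shortening the Hamming code of length $2^m-1$ in $k$ coordinates gives

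$$A(n,3)\ge 2^{n-m},\qquad n=2^m-1-k .$$

Let $\tau(m)$ be the largest $k$ for which equality holds. Since $A(n,3)/2^n$ is nonincreasing in $n$, the $k$-times shortened Hamming code is optimal exactly when $k\le\tau(m)$. To determine $\tau(m)$ is to determine the lengths at which a best single-error-correcting code can be linear.

### Previous results

Best and Brouwer [1] proved by linear programming that $\tau(m)\ge3$. Codes attaining their bound are highly structured. Blackmore [2] showed that for $k=1$ they are shortened perfect codes. Krotov [8, 9] showed that for $k=2,3$ they generate equitable partitions or equitable families, and Krotov, Östergård and Pottonen [10] showed that they are orthogonal arrays. These results stop at $k=3$ and leave open how far optimality itself extends.

To my knowledge, the best previous upper bounds are the following.

* The Golay–Julin code of length $11$ with $144$ words gives $\tau(4)=3$; see [3, 6].
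* Sloane and Whitehead [15] obtained $\tau(m)<2^{m-2}$ for all $m\ge4$ by repeatedly doubling that code.
* Kabatianskii and Panchenko [7] proved that $A(n,3)\sim 2^n/n$. This gives $\tau(m)=o(2^m)$. The error term of their construction gives a bound of order $2^m\log m/m$.

Recent record codes, such as those of Laaksonen and Östergård [11] and Milshtein [12], are larger than their predecessors but lie in the range $k\ge2^{m-2}$ already covered by [15]. Thus the known bounds on $\tau(m)$ were $3$ from below and $2^{(1-o(1))m}$ from above.

### New results

**Theorem 1.** *Let $m\ge5$ and $n=2^m-8$. Then*

$$A(n-1,3)=A(n,4)\ \ge\ 2^{n-m-1}+2^{3n/8}.$$

*In particular, $3\le\tau(m)\le7$ for every $m\ge4$.*

For example,

$$A(55,3)\ge2^{49}+2^{21},\qquad A(119,3)\ge2^{112}+2^{45},\qquad A(247,3)\ge 2^{239}+2^{93}.$$

For $m=5$, larger codes are already known [11, 15].

Doubling and shortening extend the bound to all the remaining lengths.

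**Theorem 2.** *Let $m\ge5$, $8\le k<2^{m-1}$ and $n=2^m-1-k$. Let $K$ be the largest power of two not exceeding $k$, and put $t=2^m/K-1$. Then*

$$A(n,3)\ \ge\ 2^{n-m}\bigl(1+2^{-5t}\bigr)\ \ge\ 2^{n-m}+2^{3n/8-m-5}.$$

**Corollary 3.** *Let $m\ge4$ and $2^{m-1}\le n<2^m$. If $n\le2^m-9$, no linear code attains $A(n,3)$. Hence the number of lengths $n\le X$ at which a linear code attains $A(n,3)$ is $\Theta(\log X)$.*

The proofs are self-contained and use no computation. They do not decide the four cases $k=4,5,6,7$.

### The method

We start from a nonlinear code $B$ with the parameters of the shortened extended Hamming code. The zero word cannot be added to $B$, because it is blocked by $n/2$ codewords of weight two. We remove these codewords by *switchings*, each of which replaces a subset of $B$ by another set of the same size. Afterwards the zero word, and many others, can be added.

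The difficulty is that the number of switchings grows with $n$, while only eight coordinates have been deleted. Two devices make the switchings compatible.

1. A cyclic orientation of the lines of a binary projective space keeps all the switching sets at mutual distance at least four (Lemma 6).
2. A parity-dependent labelling allows all the sets that we want to remove to be placed in a single code of Hamming size (Lemma 7).

The starting code combines generalized concatenation, as in Zinoviev [17] and Phelps [14], with an arbitrary function in the last parity check, as in Vasil'ev [16]. Switching is a standard tool for perfect codes; see [4, 5]. Östergård and Pottonen [13] used it to obtain codes with shortened Hamming parameters that cannot be lengthened to perfect codes. Descriptions of small nonlinear codes over $\mathbb Z_4$ appear in Conway and Sloane [3].

## 2. Cells, states and labels

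Throughout Sections 2–5, fix $r=m-3\ge2$ and put

$$P=\mathbb F_2^r\setminus\{0\},\qquad t=|P|=2^r-1,\qquad n=8t=2^m-8 .$$

Index the coordinates by triples $(i,a,\varepsilon)\in P\times\mathbb Z_4\times\mathbb F_2$. The eight coordinates with first index $i$ form *cell $i$*.

For a word $x\in\mathbb F_2^n$, the *state* of cell $i$ is the pair $(y_i,b_i)$, where

$$y_i=\{a\in\mathbb Z_4:\ x_{i,a,0}\ne x_{i,a,1}\},\qquad b_i=\sum_{a\in\mathbb Z_4}x_{i,a,1}\in\mathbb F_2 .$$

Flipping coordinate $(i,a,\varepsilon)$ toggles the membership of $a$ in $y_i$ and adds $\varepsilon$ to $b_i$. The state is a surjective linear map $\mathbb F_2^8\to\mathbb F_2^5$, so each of the $32$ states arises from exactly $8$ fillings of the cell.

Let $p_i\in\{0,1\}$ be the parity of $|y_i|$. It is also the parity of the weight of $x$ in cell $i$, and we call the cell and its state *even* or *odd* accordingly. Write $p=(p_i)_{i\in P}$, and let $|p|$ be the number of odd cells. For a second word $x'$ we write $y_i',b_i',p_i'$.

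For $y,y'\subseteq\mathbb Z_4$, let $\delta(y,y')$ be the size of their symmetric difference. For $s\in\mathbb Z_4$, let $y+s=\{a+s:a\in y\}$. The metric $\delta$ is invariant under these translations, and

$$d(x,x')\ge\sum_{i\in P}\delta(y_i,y_i'). \tag{1}$$

Two words at distance two are related in one of the following ways.

* **Type I.** They differ in two coordinates of one cell $i$. Then $p=p'$, and either $\delta(y_i,y_i')=2$, or $y_i=y_i'$ and $b_i\ne b_i'$.
* **Type II.** They differ in one coordinate in each of two cells. Then $p$ and $p'$ differ in exactly those two cells.

In both types, the state of every affected cell changes.

### Labels

For a subset $y\subseteq\mathbb Z_4$ of even size, define $e(y)\in\mathbb Z_4$ by the table

| $y$ | $\varnothing,\ \mathbb Z_4$ | $\{0,1\},\ \{2,3\}$ | $\{0,2\},\ \{1,3\}$ | $\{1,2\},\ \{3,0\}$ |
|---|---|---|---|---|
| $e(y)$ | $0$ | $1$ | $2$ | $3$ |

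A subset $y$ of odd size equals $\{c\}$ or $\mathbb Z_4\setminus\{c\}$ for a unique $c=c(y)$. Write $c=h+2g$ with $h,g\in\{0,1\}$.

Each state $(y,b)$ receives a *coarse label* $\kappa\in\mathbb Z_4$, a *fine label* $\varphi\in\mathbb F_2$ and a *shadow*:

| state | $\kappa(y,b)$ | $\varphi(y,b)$ | shadow |
|---|---|---|---|
| even | $e(y)$ | $b$ | $(\text{even},\,y)$ |
| odd | $h+2b$ | $g$ | $(\text{odd},\,h,\,b)$ |

The shadow determines the parity and the coarse label. For an even state it determines the whole set $y$.

**Lemma 4.**

*(a) Among the states of a given parity, the four values of $\kappa$ occur equally often. Among the states with a given shadow, the two values of $\varphi$ occur equally often.*

*(b) Suppose that a Type I change leaves the coarse label of the affected cell unchanged. Then it preserves the shadow of that cell and changes its fine label.*

*(c) Let $s\in\{1,3\}$. Then, in $\mathbb Z_4$,*

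$$\kappa(y,b)+\kappa(y+s,b)=\begin{cases}0&\text{if }|y|\text{ is even},\\ 1&\text{if }|y|\text{ is odd}.\end{cases}$$

*Moreover, $\varphi(y,b)+\varphi(y+s,b)$ is determined by $s$ and the shadow of $(y,b)$.*

*Proof.* (a) This is immediate from the tables.

(b) Let the two states be $(y,b)$ and $(y',b')$. Since $\delta(y,y')\le2$, the sets $y,y'$ are not complementary.

If the states are even, then $e(y)=e(y')$ forces $y=y'$. Hence $b\ne b'$, as required.

If they are odd, equality of coarse labels gives $h=h'$ and $b=b'$, so the shadows agree. The states differ, so $y\ne y'$. As the sets are not complementary, $c(y)\ne c(y')$. Hence $g\ne g'$.

(c) If $|y|$ is even, the table gives $e(y+s)=-e(y)$, and the fine labels sum to $b+b=0$.

If $|y|$ is odd, then $c(y+s)=c(y)+s$. The coarse labels therefore sum to $(h+2b)+(1-h+2b)=1$ in $\mathbb Z_4$. The fine labels sum to $h$ if $s=1$, and to $h+1$ if $s=3$. ∎

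For a word $x$, write $\kappa_i,\varphi_i$ for the labels of cell $i$. Let $\operatorname{sh}(x)$ be the list of the shadows of all its cells.

## 3. A family of codes of Hamming size

Let $\lambda$ be any $\mathbb F_2$-valued function on lists of shadows. Define $B_\lambda$ to be the set of words $x$ satisfying

$$|p|\text{ is even}\quad\text{and}\quad\sum_{i\in P}p_i\,i=0\ \text{ in }\mathbb F_2^r, \tag{B1}$$

$$\sum_{i\in P}\kappa_i=1+\frac{|p|}{2}\ \text{ in }\mathbb Z_4, \tag{B2}$$

$$\sum_{i\in P}\varphi_i=\lambda(\operatorname{sh}(x))\ \text{ in }\mathbb F_2. \tag{B3}$$

**Lemma 5.** *For every $\lambda$, the code $B_\lambda$ consists of $2^{n-m-1}$ words of even weight and has minimum distance at least four.*

*Proof.* The vectors $(1,i)$, $i\in P$, span $\mathbb F_2^{r+1}$. Indeed, for distinct $i,j\in P$, the vectors belonging to $i$, $j$ and $i+j$ sum to $(1,0)$. Thus (B1) has $2^{t-r-1}$ solutions $p$.

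Fix one solution, and choose $x$ uniformly among the $2^{7t}$ words with this parity vector. The cell states are independent, and each is uniform among the states of its parity. By Lemma 4(a), condition (B2) holds with probability $1/4$. This condition depends only on $\operatorname{sh}(x)$. Conditional on $\operatorname{sh}(x)$, condition (B3) holds with probability $1/2$, again by Lemma 4(a). Hence

$$|B_\lambda|=2^{t-r-1}\cdot2^{7t-3}=2^{n-m-1}.$$

All weights are even by (B1), so it remains to exclude distance two.

A Type II change in cells $i\ne i'$ alters the sum in (B1) by $i+i'\ne0$. A Type I change between two codewords preserves $p$, so by (B2) it preserves the coarse label of the affected cell. By Lemma 4(b), it then changes the left side of (B3) and preserves the right side. Both cases are impossible. ∎

## 4. The switching sets

A *line* is a triple $\{i,j,i+j\}\subseteq P$. Choose an arbitrary cyclic order on each line.

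For $j\in P$, call $(i,i')$ a *$j$-pair* if $(j,i,i')$ is a line listed in its cyclic order. The $j$-pairs partition $P\setminus\{j\}$, and each satisfies $i+i'=j$.

For $j\in P$ and $u\in\{0,2\}\subset\mathbb Z_4$, let $Q_{j,u}$ be the set of all words whose states satisfy

$$\begin{aligned}
&y_j=\{u,u+1\},&& b_j=0,\\
&y_{i'}=y_i+(u+1),&& b_{i'}=b_i\qquad\text{for every $j$-pair }(i,i').
\end{aligned} \tag{2}$$

For $x\in Q_{j,u}$, the two cells of each $j$-pair have the same parity. Let $\nu(x)$ be the number of $j$-pairs whose cells are odd. Then

$$|p|=2\nu(x),\qquad \sum_{i\in P}p_i\,i=\nu(x)\,j. \tag{3}$$

Split $Q_{j,u}$ into $Q^0_{j,u}$, where $\nu$ is even, and $Q^1_{j,u}$, where $\nu$ is odd.

For each $j$-pair $(i,i')$, call the coordinates

$$(i,a,\varepsilon)\quad\text{and}\quad(i',\,a+u+1,\,\varepsilon)$$

*partners* with respect to $(j,u)$. Every coordinate outside cell $j$ has exactly one partner. Flipping two partners preserves (2) and changes $\nu$ by $\pm1$. It therefore interchanges $Q^0_{j,u}$ and $Q^1_{j,u}$. A $j$-pair exists because $r\ge2$, so

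$$|Q^0_{j,u}|=|Q^1_{j,u}|. \tag{4}$$

**Lemma 6 (separation).** *Let $x\in Q_{j,u}$ and $x'\in Q_{l,v}$, where $(j,u)\ne(l,v)$. Then $d(x,x')\ge4$ and $\operatorname{sh}(x)\ne\operatorname{sh}(x')$.*

*Proof.* If $j=l$, then $y_j$ and $y_j'$ are $\{0,1\}$ and $\{2,3\}$ in some order. Both conclusions follow.

Suppose $j\ne l$, and put $w=j+l$. After interchanging the two words if necessary, the cyclic order on this line is $(j,l,w)$. Then $(l,w)$ is a $j$-pair and $(w,j)$ is an $l$-pair. By (2),

$$y_w=y_l+(u+1),\qquad y'_w=y'_j-(v+1).$$

Translation invariance and the triangle inequality give

$$\begin{aligned}
&\delta(y_j,y'_j)+\delta(y_w,y'_w)+\delta(y_l,y'_l)\\
&\quad=\delta\bigl(y_j-(v+1),\,y'_w\bigr)+\delta(y'_w,y_w)+\delta\bigl(y_w,\,y'_l+(u+1)\bigr)\\
&\quad\ge\delta\bigl(y_j-(v+1),\ y'_l+(u+1)\bigr)\\
&\quad=\delta\bigl(\{0,1\}+(u-v-1),\ \{0,1\}+(u+v+1)\bigr)=4 .
\end{aligned} \tag{5}$$

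For the last equality, the two shifts differ by $2v+2=2$ in $\mathbb Z_4$, so the two sets are complementary. Now (1) gives $d(x,x')\ge4$.

Suppose that $\operatorname{sh}(x)=\operatorname{sh}(x')$. Then $p=p'$. By (2) we have $p_j=0$, $p'_l=0$ and $p_w=p_l$. Hence the cells $j,l,w$ are even in both words. The shadow of an even state determines $y$, so the left side of (5) is zero. This is a contradiction. ∎

**Lemma 7 (embedding).** *There is a function $\lambda$ such that $Q^0_{j,u}\subseteq B_\lambda$ for all $j\in P$ and $u\in\{0,2\}$.*

*Proof.* Let $x\in Q^0_{j,u}$. Condition (B1) follows from (3).

Cell $j$ has coarse label $1$. By Lemma 4(c), each even $j$-pair contributes $0$ to $\sum_i\kappa_i$, and each odd $j$-pair contributes $1$. Thus

$$\sum_i\kappa_i=1+\nu(x)=1+|p|/2 ,$$

which is (B2).

To obtain (B3), set

$$\lambda(\operatorname{sh}(x))=\sum_i\varphi_i\qquad\text{for }x\in\bigcup_{j,u}Q^0_{j,u},$$

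and set $\lambda=0$ on all other lists. We must check that this is well defined. By Lemma 6, two words of the union with the same list of shadows belong to the same $Q_{j,u}$. On that set $\varphi_j=0$. By Lemma 4(c), the contribution of each $j$-pair to $\sum_i\varphi_i$ is determined by $u$ and the shadows. So the two words prescribe the same value. ∎

## 5. Proof of Theorem 1

Let $B=B_\lambda$, with $\lambda$ as in Lemma 7. Put

$$R=\bigcup_{j,u}Q^0_{j,u},\qquad S=\bigcup_{j,u}Q^1_{j,u}.$$

Let $Z$ be the set of words in which every cell has state $(\varnothing,0)$. Then $|Z|=8^t$. Our code is

$$C=(B\setminus R)\ \cup\ S\ \cup\ Z .$$

**Size.** By (3), the words of $S$ violate (B1). The words of $Z$ satisfy (B1) and violate (B2). Thus $B$, $S$ and $Z$ are pairwise disjoint.

The sets $Q_{j,u}$ are pairwise disjoint by Lemma 6, so (4) gives $|R|=|S|$. Since $R\subseteq B$,

$$|C|=|B|+|Z|=2^{n-m-1}+2^{3n/8}.$$

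**Distance.** Every word of $C$ has even weight, so it suffices to exclude distance two. There are six cases.

*1. Two words of $B\setminus R$.* Lemma 5 applies.

*2. Two words of $Z$.* A change of Type I or II changes the state of some cell, whereas all words of $Z$ have the same states.

*3. Two words of $S$.* By Lemma 6, we may assume that both lie in the same $Q^1_{j,u}$. On this set the state of cell $j$ is fixed, and the states of the two cells of a $j$-pair determine each other. Two words at distance two would therefore differ by a Type II change in the two cells of one $j$-pair. This changes the parity of $\nu$, a contradiction.

*4. A word $x\in Q^1_{j,u}$ and a word of $Z$.* We have $|y_j|=2$, and $x$ has at least two odd cells because $\nu(x)$ is odd. By (1), the distance is at least four.

*5. A word $x\in Q^1_{j,u}$ and a word $x'\in B\setminus R$.* Suppose $d(x,x')=2$. We have $\sum_i p_i\,i=j$ and $\sum_i p'_i\,i=0$. The change is therefore of Type II, in cells $i,i'\in P$ with $i+i'=j$. In particular, $i\ne j$.

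Let $\alpha$ be the coordinate of cell $i$ in which $x$ and $x'$ differ. Obtain $x''$ from $x$ by flipping $\alpha$ and its partner with respect to $(j,u)$. Then $x''\in Q^0_{j,u}\subseteq B$ and $d(x',x'')\le2$. Lemma 5 forces $x'=x''\in R$, a contradiction.

*6. A word $x\in B\setminus R$ and a word of $Z$.* Suppose they are at distance two. Both satisfy (B1), so the change is of Type I, say in cell $j$. Thus all cells of $x$ are even, and every cell other than $j$ has state $(\varnothing,0)$. Condition (B2) gives $e(y_j)=1$. Hence $y_j=\{u,u+1\}$ for some $u\in\{0,2\}$.

Take a word $x^*$ with state $(\{u,u+1\},0)$ in cell $j$ and state $(\varnothing,0)$ elsewhere. Then $x^*\in Q^0_{j,u}\subseteq B$ and $\operatorname{sh}(x^*)=\operatorname{sh}(x)$. Comparing (B3) for $x$ and $x^*$ shows that $b_j=0$ in $x$. Therefore $x\in Q^0_{j,u}\subseteq R$, a contradiction.

So $C$ has minimum distance at least four. Puncturing one coordinate gives a single-error-correcting code of length $2^m-9$ that is larger than the eight-times shortened Hamming code. Hence $\tau(m)\le7$ for $m\ge5$. Together with $\tau(m)\ge 3$ from [1] and the known value $\tau(4)=3$, this proves Theorem 1. ∎

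## 6. All lengths

*Proof of Theorem 2.* Put $\rho(N)=A(N,4)/2^{N-1}$. Shortening shows that $\rho$ is nonincreasing.

We use the standard doubling construction, as in [15]. Let $D$ be a code of length $N$ and distance at least four. Then

$$\{(z,\,z+c):\ z\in\mathbb F_2^N\text{ of even weight},\ c\in D\}$$

has $2^{N-1}|D|$ words. Two of these words with different $c$ are at least as far apart as the corresponding words of $D$. Two with the same $c$ are at distance $2d(z,z')\ge4$. Hence $\rho(2N)\ge\rho(N)/2$.

Write $K=2^{s+3}$. Since $K\le2^{m-2}$, we have $m-s\ge5$. Also $8t=2^{m-s}-8$. Theorem 1 gives

$$\rho(8t)\ge2^{-(m-s)}+2^{1-5t}\ge2^{-(m-s)}\bigl(1+2^{-5t}\bigr).$$

Now $n+1=2^m-k\le2^m-K=2^s\cdot8t$. Doubling $s$ times and then shortening gives

$$A(n,3)=2^n\rho(n+1)\ge2^{n-s}\rho(8t)\ge2^{n-m}\bigl(1+2^{-5t}\bigr).$$

For the second inequality it suffices to show that $t\le n/8+1$. If $K=8$, then $8t=n+k-7\le n+8$. If $K\ge16$, then $t<2^m/16\le n/8$, because $n\ge2^{m-1}$. ∎

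*Proof of Corollary 3.* Let $2^{m-1}\le n<2^m$. By the sphere-packing bound, a linear single-error-correcting code of length $n$ has dimension at most $n-m$.

If $n\le2^m-9$, then $m\ge5$, and Theorem 2 gives $A(n,3)>2^{n-m}$. If $n\ge2^m-4$, the shortened Hamming code is optimal by [1]. So each interval $[2^{m-1},2^m)$ contains at least four and at most eight lengths at which a linear code is optimal. ∎

## 7. Concluding remarks

For $k\le3$, every code with the parameters of the $k$-times shortened Hamming code is optimal and has the regularity described in [2, 8, 9, 10]. For $k=8$, a code with these parameters need not even be maximal under inclusion. The code $C\setminus Z$ has exactly the parameters of the eight-times shortened extended Hamming code, and $2^{3n/8}$ words can be added to it.

The exact value of $\tau(m)\in\{3,4,5,6,7\}$ remains open for $m\ge5$. The construction uses eight coordinates per cell for two purposes. The factor $\mathbb Z_4$ provides the separation in Lemma 6. The factor $\mathbb F_2$ lets the shadow of an even cell retain the whole set $y$, which is what makes Lemma 7 work. Proving $\tau(m)=3$ by this approach would require an embedding argument that avoids the second factor.
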